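\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Exact minimax Bayesian estimation\\ of a smooth function on a large graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regression and binary classification on a graph, with smoothness measured by the graph Laplacian. We show that every connected graph carries a prior whose posterior contracts at the minimax rate on all Sobolev balls at once, without logarithmic factors and without assumptions on the shape of the graph. Under the geometry condition of Kirichenko and van Zanten we determine the minimax risk up to a factor $1+o(1)$, for every positive smoothness, and show that the mean of the same posterior attains it. This prior is defined by a variational problem. We also give an explicit mixture of Gaussian priors that achieves the exact rate, for every smoothness, under the geometry condition.
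\end{abstract}

\section{Introduction}

\subsection{Smooth functions on large graphs}

Observations attached to the vertices of a network occur in image analysis, in the prediction of protein function and in many other fields. One usually expects their mean to change slowly along the edges, and measures this with the graph Laplacian.

\citet{KvZ17} developed an asymptotic theory for such problems. They assumed that the small Laplacian eigenvalues of a graph with $n$ vertices behave like those of an $r$-dimensional grid, and that the target has Sobolev regularity $\beta$. For regression and classification they proved that a randomly scaled Gaussian prior based on a power of the Laplacian gives the contraction rate $n^{-\beta/(2\beta+r)}$, provided $\beta\le\alpha+r/2$, where $\alpha$ is a tuning parameter. A second prior, based on the exponential of the Laplacian, covers all $\beta>0$ but loses a logarithmic factor. Both priors need the value of $r$.

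This leaves three questions. Can the whole range of $\beta$ be covered without a logarithm? Is an assumption on the graph needed at all? And can a Bayes procedure attain the optimal constant as well as the optimal rate?

\subsection{Known rates and constants}

\citet{KvZ18} showed that $n^{-\beta/(2\beta+r)}$ is the minimax rate in regression, and raised the first question. Their lower bound for classification requires $\beta\ge r/2$ and uniformly bounded eigenfunctions. For random geometric graphs, \citet{RR} obtain adaptive contraction rates up to logarithmic factors.

With known noise level, regression on a graph is a Gaussian sequence model, so much can be imported. The exact constant is due to \citet{Pinsker} and its adaptive attainment to \citet{EP}. Priors that adapt without a logarithm are given, for instance, by \citet{GZ} and \citet{BN}.

Classification admits no such reduction. Exact constants for non-Gaussian regression on an interval were obtained by \citet{Efr}, and \citet{GN} proved equivalence with a Gaussian model for bounded functions of H\"older smoothness above $1/2$. The non-Gaussian results of \citet{GZ} also need smoothness above $1/2$. Sobolev balls on graphs, however, need not be bounded in the supremum norm. On a grid this fails as soon as $\beta\le r/2$. The success probabilities can then be arbitrarily close to $0$ or $1$, and the link function cannot be linearised uniformly. For bounded parameter sets \citet{LYN} determine the minimax rate, with constants that depend on the bound. Without a bound, \citet{BC} obtain a risk of order $(k/n)\log(en/k)$ for a model of dimension $k$.

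\subsection{Optimal Bayesian regularisation}

Theorem \ref{thm: main} answers the three questions with one prior, which depends only on the graph and the observation model. On every connected graph its posterior contracts at the minimax rate, with a constant that does not depend on the graph or on $\beta$. Under the geometry condition its posterior mean attains the minimax risk up to a factor $1+o(1)$, and this risk is given by Pinsker's formula for all $\beta>0$ and $r\ge1$. An example shows that the formula can fail for classification on other graphs.

The main novelty lies in the classification case. We treat regression alongside because the same proof covers it. There are two main ingredients. The first is a maximal inequality that removes the logarithm for logistic regression with an arbitrary design. The second is that the low-frequency part of a smooth function can be approximated uniformly by a function with a very short description, around which the link can be linearised.

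The prior is derived from frequentist estimators by the complete class argument of \citet{Wald}, and we have no closed formula for it. (\citet{HRS} study other generic constructions of rate-optimal priors.) We therefore also give an explicit Gaussian mixture, in Theorem \ref{thm: block}. It removes the restriction on $\beta$, the logarithm and the knowledge of $r$ from the results of \citet{KvZ17}, but we do not claim the exact constant for it.

\subsection{Organisation}

Section \ref{sec: setting} fixes the setting and Section \ref{sec: results} states the two theorems. They are proved in Section \ref{sec: proofs}. Section \ref{sec: stat} spells out the resulting rates and constants, and Section \ref{sec: conc} lists what remains open.

\section{Graphs, smoothness and geometry}\label{sec: setting}

\subsection{Laplacians, Sobolev balls and observations}

Let $G$ be a connected simple graph on the vertices $1,\dots,n$. Its Laplacian $L$ is the symmetric matrix with $f^TLf=\sum_{x\sim y}(f(x)-f(y))^2$, the sum running over the edges. We write $|\cdot|$ and $\qv{\cdot,\cdot}$ for the Euclidean norm and inner product, $|\cdot|_\infty$ for the maximum norm, and $\|f\|_n^2=|f|^2/n$.

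The eigenvalues of $L$ are $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$, and $u_0,\dots,u_{n-1}$ are corresponding eigenvectors, orthonormal for $\qv{\cdot,\cdot}$. Let $V_k$ be the span of $u_0,\dots,u_{k-1}$ and $P_k$ the orthogonal projection onto it. For $r,\beta,C>0$ the Sobolev ball of \citet{KvZ17} is
\[
H^\beta(C)=\Big\{f:\sum_j a_j^2\qv{f,u_j}^2\le nC^2\Big\},\qquad a_j^2=1+(n^{2/r}\lambda_j)^\beta .
\]

We observe independent variables $Y_1,\dots,Y_n$ with mean vector $\mu_0=\Psi(f_0)$, where $\Psi$ acts coordinatewise. There are two models.
\begin{enumerate}[(a)]
\item \emph{Regression.} Here $\Psi(t)=t$ and $Y_x\sim N(f_0(x),\sigma^2)$. The value of $\sigma$ may be unknown, but lies in a known compact subinterval of $(0,\infty)$. Priors are placed on the pair $(f,\sigma)$.
\item \emph{Classification.} Here $\Psi(t)=1/(1+e^{-t})$ and $Y_x\in\{0,1\}$. We set $\sigma=1/2$.
\end{enumerate}
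In both models $\Var Y_x\le\sigma^2$ and $0<\Psi'\le b$, where $b=\Psi'(0)$ equals $1$ or $1/4$. The minimax risk, at the true value of $\sigma$, is
\[
\MM_n=\inf_{\hat\mu}\sup_{f_0\in H^\beta(C)}E_0\|\hat\mu-\Psi(f_0)\|_n^2 .
\]

Let $\vartheta>0$ be the unique solution of
\begin{equation}\label{eq: pinsker}
\sigma^2\sum_j a_j(\vartheta^{-1}-a_j)_+=nb^2C^2 .
\end{equation}
Pinsker's weights and Pinsker's bound are
\[
l_j=(1-\vartheta a_j)_+,\qquad R_n=\frac{\sigma^2}{n}\sum_j l_j .
\]
Equation \eqref{eq: pinsker} says that $nb^2C^2\vartheta^2=\sigma^2\sum l_j(1-l_j)$. Since $1-l_j\le\vartheta a_j$, it follows that
\begin{equation}\label{eq: linear}
b^2\sum_j(1-l_j)^2\qv{f,u_j}^2+\sigma^2\sum_jl_j^2\le nR_n,\qquad f\in H^\beta(C).
\end{equation}

\subsection{The geometry condition}

Asymptotic statements refer to a sequence of graphs with $n\to\infty$. Some of them use the following condition from \citet{KvZ17}, which holds for instance for $r$-dimensional grids and tori.

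\begin{condition}
The geometry condition holds with parameter $r\ge1$ if, for some fixed $i_0$, $\kappa\in(0,1]$ and $C_1,C_2>0$ and all large $n$,
\[
C_1(j/n)^{2/r}\le\lambda_j\le C_2(j/n)^{2/r},\qquad i_0\le j\le\kappa n .
\]
\end{condition}

Constants implied by $\lesssim$ and $\asymp$ depend only on the model. Where the geometry condition is assumed they may also depend on $r,\beta,C$ and the constants in the condition, and $o(\cdot)$ terms are uniform over $f_0\in H^\beta(C)$.

Assume the condition and put $\gamma=\beta/r$ and $k_n=n^{1/(2\gamma+1)}$. Then $a_j\gtrsim(j+1)^\gamma$ for all $j$, and the reverse inequality holds for $j\le\kappa n$. Hence
\begin{equation}\label{eq: tail}
|f-P_jf|^2\lesssim k_n\Big(\frac{k_n}{j+1}\Big)^{2\gamma},\qquad f\in H^\beta(C).
\end{equation}
Moreover $\sum_ja_j(t^\gamma-a_j)_+\asymp t^{2\gamma+1}$ when $t\to\infty$ and $t=o(n)$. With $N$ the number of positive weights $l_j$, this gives
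\begin{equation}\label{eq: orders}
\vartheta^{-2}\asymp n/k_n,\qquad N\asymp nR_n\asymp k_n .
\end{equation}

We need no assumption on the eigenvectors, because low frequencies are spread out on every connected graph. Bounds of the following type are known; see \citet{LOG}.

\begin{lem}\label{lem: lev}
For every connected graph and $1\le k\le n$, we have $\max_x(P_k)_{xx}\le 1/n+2\sqrt{\lambda_{k-1}}$.
\end{lem}

\begin{proof}
The entry $(P_k)_{xx}$ is the maximum of $f(x)^2$ over $f\in V_k$ with $|f|=1$. For such an $f$, join $x$ by a simple path to a vertex $y$ with $f(y)^2\le1/n$. Summing over the edges $vv'$ of the path and using the Cauchy--Schwarz inequality,
\[
f(x)^2-f(y)^2\le\sum|f(v)-f(v')|\,|f(v)+f(v')|\le2(f^TLf)^{1/2}\le2\sqrt{\lambda_{k-1}}.\qedhere
\]
\end{proof}

\section{General results on optimal priors}\label{sec: results}

We measure the complexity of a function by its best trade-off between dimension and approximation error,
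\[
\Gamma(f)=\min_{1\le k\le n}\big(k+|f-P_kf|^2\big).
\]

\begin{thm}[Exact rate and exact constant]\label{thm: main}
Fix one of the two models. There are a constant $K$, depending only on the model, and for every connected graph a prior $\Pi^*$, depending only on the graph and the model, with the following properties.
\begin{enumerate}[(i)]
\item For every graph and every $f_0$ with $|f_0|_\infty\le n$,
\[
E_0\Big(\int\|\Psi(f)-\Psi(f_0)\|_n\,\Pi^*(df\mid Y)\Big)^2\le K\,\frac{\Gamma(f_0)}n .
\]
\item For every graph, all $r,\beta>0$ and all $C\ge n^{-1/2}$,
\[
\sup_{f_0\in H^\beta(C)}\frac{\Gamma(f_0)}n\le K\MM_n .
\]
\item Suppose the geometry condition holds with parameter $r$. Then for all fixed $\beta,C>0$ we have $\MM_n=(1+o(1))R_n$, and the posterior mean $\bar\mu=\int\Psi(f)\,\Pi^*(df\mid Y)$ satisfies
\[
\sup_{f_0\in H^\beta(C)}E_0\|\bar\mu-\Psi(f_0)\|_n^2=(1+o(1))R_n .
\]
\end{enumerate}
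\end{thm}

The bound $|f_0|_\infty\le n$ only serves to make the parameter set compact. It holds on $H^\beta(C)$ whenever $C\le\sqrt n$. Parts (i) and (ii) thus say that the posterior contracts at the minimax rate on every Sobolev ball with $n^{-1/2}\le C\le n^{1/2}$, on every graph and for every $n$. In classification the constant is absolute.

In contrast, the formula for $\MM_n$ in part (iii) does need an assumption on the graph.

\begin{ex}[Clique with pendant vertices]\label{ex: pendant}
Take $k=\lceil n^{1/4}\rceil$ isolated vertices and a clique of size $n-k-1$, and join all of these to one further vertex. Then $\lambda_1=\dots=\lambda_k=1$ and $\lambda_{k+1}=n-k$, and the functions in $V_{k+1}$ are constant on the clique. Consider classification with $r=4$ and $\beta=C=1$.

If $\vartheta a_1$ stayed away from $0$ along a subsequence, then $l_j$ would vanish for $j>k$ and \eqref{eq: pinsker} would give $\sqrt n\lesssim k$. So $\vartheta a_1\to0$ and $nR_n\ge(1-o(1))k/4$.

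Now estimate $\mu_0(x)$ by $1/4+Y_x/2$ at the pendant vertices, which has mean squared error $1/16$ at each. Use the average label on the clique and $1/2$ at the remaining vertex. Since $|f_0-P_{k+1}f_0|^2\le n/a_{k+1}^2\to0$, we get $n\MM_n\le k/16+O(1)$. Hence $\limsup\MM_n/R_n\le1/4$.
\end{ex}

Our second prior is explicit. It is a variant of the block prior of \citet{GZ}. Split the indices into the blocks $\mathcal I_i=\{j<n:2^i-1\le j<2^{i+1}-1\}$, $i\ge0$. For a finite sequence $\alpha=(\alpha_0,\dots,\alpha_I)$ of positive integers, of any length, put $c(\alpha)=\sum_i2^i\alpha_i$. With independent standard normal variables $Z_j$, define
\begin{equation}\label{eq: block}
P(\alpha)\propto e^{-c(\alpha)},\qquad f=\sum_{i=0}^I2^{\alpha_i}\sum_{j\in\mathcal I_i}Z_ju_j .
\end{equation}
The next theorem is the counterpart of the two theorems on prior concentration in \citet{KvZ17}. In it, $N(\eps,B,\|\cdot\|_n)$ denotes the covering number.

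\begin{thm}[Gaussian mixture]\label{thm: block}
Suppose the geometry condition holds with parameter $r$, and let $f_0\in H^\beta(C)$ for any $\beta,C>0$. Let $f$ be given by \eqref{eq: block}. Then there are a constant $K_1$ and a multiple $\eps_n$ of $n^{-\beta/(2\beta+r)}$ such that, for large $n$,
\begin{equation}\label{eq: mass}
P(\|f-f_0\|_n\le\eps_n)\ge e^{-K_1n\eps_n^2}.
\end{equation}
Moreover, whenever $n\eps^2$ exceeds an absolute constant there is a Borel set $B\subset\RR^n$ with
\begin{equation}\label{eq: sieve}
P(f\notin B)\le e^{-n\eps^2/10},\qquad\log N(\eps,B,\|\cdot\|_n)\le n\eps^2 .
\end{equation}
\end{thm}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: block}}\label{sec: proofs}

Throughout we write $\xi=Y-\mu_0$, $w_x=\Var\xi_x$ and $\Gamma=\Gamma(f_0)$.

\subsection{Proof of Theorem \ref{thm: main}}

\subsubsection{Construction of the prior and proof of the upper bounds}

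The parameter set $\Theta$ is $[-n,n]^n$, multiplied by the range of $\sigma$ in regression. The corresponding means fill a cube $\mathcal Q$ of diameter at most $2n^{3/2}$. Since $\Gamma\ge1$, any prior on $\Theta$ satisfies (i) for bounded $n$. So we take $n$ large.

Fix $\eps>0$ such that $20\eps(2/\sigma^2+4/b^2)\le1$ for all admissible $\sigma$. We combine two estimators constructed ahead. Lemma \ref{lem: first} provides an estimator $\hat f$ that is rate-optimal on every graph, together with its dimension $\hat k$, a constant $A$ and a random variable $Z$. Lemma \ref{lem: second} provides an estimator $\hat\mu_2$ that attains Pinsker's bound under the geometry condition, together with an estimator $U_*$ of $|\xi|^2$ and an event $\Omega$.

Let $\tilde\mu_1$ and $\tilde\mu_2$ be the projections of $\Psi(\hat f)$ and $\hat\mu_2$ onto $\mathcal Q$. Let $\KK$ be the closed ball around $\tilde\mu_1$ with radius $\rho$ given by
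\[
\rho^2=2\big(|Y-\Psi(\hat f)|^2-U_*+2A\hat k\big)_+ .
\]
This is an estimate of the loss of $\hat f$, in the spirit of \citet{RvdV}. Let $\hat\mu\in\mathcal Q$ be the projection of $\tilde\mu_2$ onto $\KK$, and let $\chi(f,Y)$ be the distance from $\Psi(f)$ to $\KK$.

We apply Lemma \ref{lem: wald} ahead to the vector $(\Psi(f),\chi(f,Y))$ and its estimator $(\hat\mu,0)$. This defines $\Pi^*$. With $\bar\chi$ the posterior mean of $\chi(f,Y)$, it satisfies
\begin{equation}\label{eq: dom}
E_0|\bar\mu-\mu_0|^2+E_0\big(\bar\chi-\chi(f_0,Y)\big)^2\le E_0\mathcal L,\qquad
\mathcal L=|\hat\mu-\mu_0|^2+\chi(f_0,Y)^2 .
\end{equation}
We always have $\mathcal L\le8n^3$, and $P_0(\Omega^c)\le n^{-4}$. So the complement of $\Omega$ contributes at most $8/n$ to $E_0\mathcal L$. With $\mathcal L_1=|\Psi(\hat f)-\mu_0|^2$ we further have
\begin{gather}
\mathcal L\le(\rho+\mathcal L_1^{1/2})^2+\mathcal L_1,\label{eq: crude}\\
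|Y-\Psi(\hat f)|^2-U_*=\mathcal L_1-2\qv{\xi,\Psi(\hat f)-\mu_0}-(U_*-|\xi|^2).\label{eq: id}
\end{gather}

\emph{Proof of (i).} On $\Omega$ we have $U_*\ge|\xi|^2$. By \eqref{eq: id} and Lemma \ref{lem: first}, therefore, $\rho^2+\mathcal L_1\lesssim\Gamma+Z$ on $\Omega$. Put $\rho'=\min(\rho,2n^{3/2})$. Using \eqref{eq: crude} we get $E_0(\mathcal L+\mathcal L_1+\rho'^2)\lesssim\Gamma$, and \eqref{eq: dom} gives $E_0\bar\chi^2\le4E_0\mathcal L\lesssim\Gamma$. For $f\in[-n,n]^n$,
\[
|\Psi(f)-\mu_0|\le\chi(f,Y)+\rho'+\mathcal L_1^{1/2}.
\]
Integrating against the posterior, squaring and taking expectations proves (i).

\emph{Proof of the upper bound in (iii).} At most $2\sum l_j$ weights satisfy $l_j\ge1/2$, and for all other indices $a_j>1/(2\vartheta)$. So for $f_0\in H^\beta(C)$,
\[
\Gamma\le1+2\sum_jl_j+4\vartheta^2nC^2\le1+(2/\sigma^2+4/b^2)nR_n .
\]
On $\Omega$ we distinguish two cases. If $\mathcal L_1\le\rho^2$, then $\mu_0\in\KK$. Projections onto convex sets are contractions, so
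\[
\mathcal L\le|\hat\mu_2-\mu_0|^2\le(1+o(1))nR_n .
\]
If $\mathcal L_1>\rho^2$, then \eqref{eq: id}, \eqref{eq: first2} and the bound $U_*\le|\xi|^2+o(k_n)$ give
\[
\mathcal L_1>2\big(\mathcal L_1-2\eps\Gamma-2Z-o(k_n)\big).
\]
By \eqref{eq: crude} and the choice of $\eps$,
\[
\mathcal L\le5\mathcal L_1\le20\eps\Gamma+20Z+o(k_n)\le(1+o(1))nR_n+20Z .
\]
Since $E_0Z\lesssim1$ and $nR_n\to\infty$, we conclude that $E_0\mathcal L\le(1+o(1))nR_n$. By \eqref{eq: dom} the same bound holds for $E_0|\bar\mu-\mu_0|^2$.

It remains to prove the lemmas and, in Section \ref{sec: lower}, the lower bounds on $\MM_n$. The first lemma is a version of the complete class theorem of \citet{Wald} in which the estimand may depend on the data.

\begin{lem}\label{lem: wald}
Let $\Theta$ be a compact metric space, and let $Y$ have a positive density $p_\theta(y)$ that is continuous in $\theta$. Let $F(\theta,y)$ and $\delta(y)$ be bounded measurable functions with values in $\RR^d$, with $F$ continuous in $\theta$. Then there is a prior on $\Theta$ for which the posterior mean $\bar F(Y)$ of $F(\theta,Y)$ satisfies
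\[
E_\theta|\bar F(Y)-F(\theta,Y)|^2\le E_\theta|\delta(Y)-F(\theta,Y)|^2\qquad\text{for all }\theta\in\Theta .
\]
\end{lem}

\begin{proof}
For a bounded estimator $g$ let $Q(\theta,g)=E_\theta|g-F|^2-E_\theta|\delta-F|^2$. By Scheff\'e's lemma this is continuous in $\theta$. The functional $\Phi(\Pi)=\inf_g\int Q(\theta,g)\,\Pi(d\theta)$ is therefore weakly upper semicontinuous, and it has a maximiser $\Pi$. Taking $g=\delta$ shows that $\Phi(\Pi)\le0$.

Fix $\theta$ and $t\in(0,1)$. Let $\Pi_t$ be the mixture of $\Pi$ and the point mass at $\theta$ with weights $1-t$ and $t$. The posterior mean $g_t$ of $F$ under $\Pi_t$ attains the infimum in $\Phi(\Pi_t)$, so
\[
\Phi(\Pi)\ge\Phi(\Pi_t)\ge(1-t)\Phi(\Pi)+tQ(\theta,g_t).
\]
Hence $Q(\theta,g_t)\le\Phi(\Pi)\le0$. The densities are positive, so $g_t\to\bar F$ pointwise as $t\to0$. Bounded convergence gives $Q(\theta,\bar F)\le0$.
\end{proof}

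\subsubsection{An estimator for arbitrary graphs}

For $f\in\RR^n$ let $k(f)$ be the smallest $k\ge1$ with $f\in V_k$.

\begin{lem}\label{lem: first}
Let $\eps>0$. There are a constant $A$, depending only on $\eps$ and the model, and an estimator $\hat f$ with the following property. For every $f_0$ there is a random variable $Z\ge0$ with $E_0Z\le A$ such that, with $\hat k=k(\hat f)$,
\begin{align}
\hat k+|\Psi(\hat f)-\mu_0|^2&\le A\Gamma+Z,\label{eq: first1}\\
|\qv{\xi,\Psi(\hat f)-\mu_0}|&\le\eps\Gamma+A\hat k+Z.\label{eq: first2}
\end{align}
\end{lem}

\begin{proof}
The construction is modelled on the $\rho$-estimators of \citet{BBS}, with a simpler test statistic. In classification let
\[
\phi(t)=\max(-1,\min(t,1)),\qquad D(\Delta)=\sum_xw_x\min(\Delta_x^2,1).
\]
In regression let $\phi(t)=t$ and $D(\Delta)=|\Delta|^2$. Define
\[
\Lambda(f,g)=\big\langle Y-\tfrac12(\Psi(f)+\Psi(g)),\,\phi(g-f)\big\rangle=-\Lambda(g,f).
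\]

Let $k$ attain the minimum in $\Gamma$, and put $f_1=P_kf_0$ and $z=f_0-f_1$. For $g\in\RR^n$ put $\Delta=g-f_1$ and $d(g)=\qv{\Psi(g)-\Psi(f_1),\phi(\Delta)}$. We claim that
\begin{equation}\label{eq: three}
\begin{gathered}
|\Psi(g)-\Psi(f_1)|^2\le d(g),\qquad D(\Delta)\le6d(g)+|z|^2,\\
\qv{\mu_0-\Psi(f_1),\phi(\Delta)}\le d(g)/8+9|z|^2 .
\end{gathered}
\end{equation}
In regression this is clear. In classification write $\bar w_x=\Psi'(f_1(x))$. Since $\log\Psi'$ is $1$-Lipschitz,
\[
\tfrac12\bar w_x|\phi(\Delta_x)|\le|\Psi(g(x))-\Psi(f_1(x))|\le|\phi(\Delta_x)| .
\]
This gives the first inequality, and also $\sum\bar w_x\phi(\Delta_x)^2\le2d(g)$. If $|z_x|\le1$, then $w_x=\Psi'(f_0(x))\le3\bar w_x$ and
\[
|\mu_0(x)-\Psi(f_1(x))|\,|\phi(\Delta_x)|\le3\bar w_x|z_x\phi(\Delta_x)|\le\bar w_x\phi(\Delta_x)^2/16+9z_x^2 .
\]
If $|z_x|>1$, the vertex $x$ contributes at most $1\le z_x^2$ to the left-hand sides of the second and third inequalities. Summing over $x$ proves \eqref{eq: three}.

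Apply Lemma \ref{lem: max} ahead, with $1/48$ in place of $\eps$, to each of the spaces $V_m$, and sum over $m$. This gives a constant $A_1\ge1$ and a variable $Z_1\ge0$ with $E_0Z_1\lesssim1$ such that, for all $g$,
\[
\qv{\xi,\phi(\Delta)}\le Z_1+A_1(k+k(g))+D(\Delta)/48 .
\]
Now $\Lambda(f_1,g)=\qv{\xi,\phi(\Delta)}+\qv{\mu_0-\Psi(f_1),\phi(\Delta)}-d(g)/2$, so \eqref{eq: three} yields
\begin{equation}\label{eq: test}
\Lambda(f_1,g)\le Z_1+A_1(k+k(g))+10|z|^2-d(g)/4 .
\end{equation}

Let $\hat f$ be a measurable minimiser, up to an error $1$, of the nonnegative criterion
\[
\mathcal C(f)=2A_1k(f)+\sup_g\big(\Lambda(f,g)-2A_1k(g)\big).
\]
By \eqref{eq: test} we have $\mathcal C(f_1)\le Z_1+3A_1k+10|z|^2$. Taking $g=f_1$ in the supremum and using \eqref{eq: test} again,
\[
\mathcal C(\hat f)\ge2A_1\hat k-\Lambda(f_1,\hat f)-2A_1k\ge A_1\hat k+d(\hat f)/4-Z_1-3A_1k-10|z|^2 .
\]
Hence $\hat k+d(\hat f)\lesssim\Gamma+Z_1$. With \eqref{eq: three} and $|\mu_0-\Psi(f_1)|\le|z|$ this gives \eqref{eq: first1}. It also gives
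\[
D(\hat f-f_0)\le2D(\hat f-f_1)+2|z|^2\le K_0(\Gamma+Z_1),
\]
where $K_0$ does not depend on $\eps$.

Finally apply Lemma \ref{lem: max}, with $\eps/K_0$ in place of $\eps$, to the spaces $V_m+\RR f_0$ and the functions $\phi_x(t)=\Psi(f_0(x)+t)-\Psi(f_0(x))$. We obtain
\[
|\qv{\xi,\Psi(\hat f)-\mu_0}|\le Z_2+A_2(\hat k+1)+\eps(\Gamma+Z_1),
\]
where $A_2$ and $E_0Z_2$ are bounded in terms of $\eps$ and the model. This proves \eqref{eq: first2}, with $Z$ a multiple of $Z_1+Z_2$.
\end{proof}

The next lemma is the step that avoids the logarithm. We cover the set $\{D\le t\}$ by random ellipsoids, each of which has small complexity. The bound on the leverage scores of a random sample is borrowed from \citet{Cohen}.

\begin{lem}\label{lem: max}
Let $V\subset\RR^n$ be a subspace of dimension at most $m$, where $m\ge1$. In classification let $\phi_x:\RR\to[-1,1]$ be nondecreasing and $1$-Lipschitz with $\phi_x(0)=0$. In regression let $\phi_x(t)=t$. Put $X(\Delta)=\sum_x\xi_x\phi_x(\Delta_x)$. For every $\eps>0$ there are $A,c>0$, depending only on $\eps$ and the model, such that
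\[
E_0\Big(\sup_{\Delta\in V}\big(|X(\Delta)|-\eps D(\Delta)\big)-Am\Big)_+\le Ae^{-cm}.
\]
\end{lem}

\begin{proof}
In regression the supremum is $\sigma^2/(4\eps)$ times a chi-squared variable with at most $m$ degrees of freedom, and the claim follows. In classification we only use that the $\xi_x$ are independent and centred, with $|\xi_x|\le1$ and $w_x\le1/4$. The same is true of $-\xi$, so we may drop the absolute value. Fix $t\ge m$ and let $F=\{\Delta\in V:D(\Delta)\le t\}$.

\emph{Step 1: a random cover.} For a set $S$ of vertices define
\[
h_x(S)=\sup\Big\{g_x^2:g\in V,\ \sum_{y\in S}g_y^2\le1\Big\}\in[0,\infty],\qquad
F_S=\Big\{\Delta\in F:\sum_{y\in S}\Delta_y^2\le4m\Big\}.
\]
The numbers $h_x(S)$, $x\in S$, form the diagonal of the orthogonal projection onto the restriction of $V$ to $S$, so their sum is at most $m$. For $x\in S$ we also have $h_x(S)=h/(1+h)\ge\min(h,1)/2$, where $h=h_x(S\setminus\{x\})$. Therefore
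\begin{equation}\label{eq: loo}
\sum_{x\in S}\min\big(h_x(S\setminus\{x\}),1\big)\le2m .
\end{equation}
Call $S$ \emph{good} if $\sum_xw_x\min(h_x(S),1)\le9t$. Let $S$ be random and independent of $\xi$, containing each vertex $x$ independently with probability $mw_x/t$. We claim that
\begin{equation}\label{eq: cover}
P(S\text{ is good},\ \Delta\in F_S)\ge\tfrac12e^{-2m}\qquad\text{for every }\Delta\in F .
\end{equation}

Let $O=\{x:|\Delta_x|>1\}$. Then $\sum_{x\in O}w_x\le t$, so $S$ avoids $O$ with probability at least $e^{-2m}$. Condition on this event, which does not change the law of $S$ outside $O$. Then $E\sum_{y\in S}\Delta_y^2\le m$. Since $h_x(S)\le h_x(S\setminus\{x\})$, and the latter is independent of the event $\{x\in S\}$, inequality \eqref{eq: loo} gives
\[
\frac mt\,E\sum_{x\notin O}w_x\min(h_x(S),1)\le E\sum_{x\in S}\min\big(h_x(S\setminus\{x\}),1\big)\le2m .
\]
By Markov's inequality, with conditional probability at least $1/2$ we have both $\sum_{y\in S}\Delta_y^2\le4m$ and $\sum_{x\notin O}w_x\min(h_x(S),1)\le8t$. The vertices in $O$ add at most $t$ to the last sum. This proves \eqref{eq: cover}.

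\emph{Step 2: one good set.} Fix a good $S$ and let $H=\{x:h_x(S)>1\}$, so that $\sum_{x\in H}w_x\le9t$. By symmetrisation, with independent random signs $\zeta_x$,
\[
E\sup_{F_S}X\le2E\sup_{F_S}\sum_{x\notin H}\zeta_x\xi_x\phi_x(\Delta_x)+2E\sup_{V}\sum_{x\in H}\zeta_x\xi_x\phi_x(\Delta_x).
\]
In the first term the contraction principle \citep[Section 4.2]{LT} lets us replace $\phi_x(\Delta_x)$ by $\Delta_x$. For $x\notin H$ the functional $\Delta\mapsto\Delta_x$ has squared norm $h_x(S)$ with respect to the seminorm $(\sum_{y\in S}\Delta_y^2)^{1/2}$ on $V$. The first expectation is thus at most
\[
\Big(4m\sum_{x\notin H}w_xh_x(S)\Big)^{1/2}\le6\sqrt{mt}.
\]

In the second term write $\phi_x(\Delta_x)=\int_{-1}^11\{\phi_x(\Delta_x)>v\}\,dv-1$. For fixed $v$ the sets $\{x:\phi_x(\Delta_x)>v\}$, $\Delta\in V$, are obtained by comparing the coordinates of $\Delta$ with fixed thresholds. They form a class of VC dimension at most $m$. For such a class $\mathcal A$ and real numbers $c_x$, Dudley's entropy bound gives
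\[
E\sup_{A\in\mathcal A}\Big|\sum_{x\in A}\zeta_xc_x\Big|\lesssim\Big(m\sum_xc_x^2\Big)^{1/2}
\]
\citep[Corollary 2.2.8 and Theorem 2.6.4]{vdVW}. We take $c_x=\xi_x1\{x\in H\}$ and conclude that $E\sup_{F_S}X\lesssim\sqrt{mt}$.

We now use Talagrand's inequality in the form of \citet[Theorem 1.1]{KR}. If $X^*$ is a supremum of sums of independent centred terms bounded by $1$, each sum having variance at most $t$, then
\[
P(X^*\ge EX^*+y)\le\exp\big(-y^2/(2t+4EX^*+3y)\big).
\]
As $\Var X(\Delta)\le D(\Delta)$, there are $A_0,c>0$, depending only on $\eps$, such that $P_0(\sup_{F_S}X>\eps t/2)\le e^{-2ct}$ for $t\ge A_0m$.

\emph{Step 3: conclusion.} If $\sup_FX>\eps t/2$, then by \eqref{eq: cover} the event that $S$ is good and $\sup_{F_S}X>\eps t/2$ has conditional probability at least $e^{-2m}/2$ given $\xi$. By Fubini's theorem, after increasing $A_0$,
\[
P_0\Big(\sup_{D(\Delta)\le t}X(\Delta)>\eps t/2\Big)\le2e^{2m-2ct}\le2e^{-ct},\qquad t\ge A_0m .
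\]
Suppose that $X(\Delta)-\eps D(\Delta)>\eps t/2$, and let $i\ge0$ be minimal with $D(\Delta)\le2^it$. Then $X(\Delta)>\eps2^it/2$. A union bound over $i$ shows that $\sup_V(X-\eps D)$ exceeds $\eps t/2$ with probability at most a multiple of $e^{-ct}$. Integrating over $t\ge A_0m$ completes the proof.
\end{proof}

\subsubsection{An estimator that attains Pinsker's bound}

\begin{lem}\label{lem: second}
There are an estimator $\hat\mu_2$ and a statistic $U_*$, depending only on the graph and on $\Psi$, with the following property. If $n$ exceeds a constant depending on the model, then for every $f_0$ there is an event $\Omega$ with $P_0(\Omega^c)\le n^{-4}$ on which $U_*\ge|\xi|^2$. If the geometry condition holds and $f_0\in H^\beta(C)$, then on $\Omega$ also
\[
U_*\le|\xi|^2+o(k_n),\qquad|\hat\mu_2-\mu_0|^2\le(1+o(1))nR_n .
\]
\end{lem}

\begin{proof}
We linearise $\Psi$ around a function $s$, apply a monotone filter in the linearised model, and choose both by a penalised estimate of the risk. Choosing among monotone filters in this way is classical; see \citet{Kneip}.

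\emph{Step 1: construction.} Let $\omega=\lceil\log n\rceil$. The \emph{dictionary} consists of the vectors $u_j$ and the columns of the matrices $P_1,\dots,P_n$. A \emph{label} $\eta$ consists of a list of $m\ge1$ dictionary elements, an integer coefficient in $[-n,n]$ for each, and cut-offs $j_1,\dots,j_\omega\in\{0,\dots,n\}$. There are at most $n^{6(m+\omega)}$ labels with a given $m$. With $y_\eta=10(m+\omega)\log n$ we thus have $\sum_\eta e^{-y_\eta}\le n^{-4\omega}$.

For a label $\eta$ let $s$ be the linear combination it specifies, and let $W$ be the diagonal matrix with entries $\Psi'(s(x))$. Let $Q_j$ be the orthogonal projection onto $WV_j$. Define
\[
T=\frac1\omega\sum_{i=1}^\omega Q_{j_i},\qquad o_\eta=\Psi(s)-Ws,\qquad\hat\mu_\eta=o_\eta+T(Y-o_\eta),\qquad\pi_\eta=\frac{\tr T^2}\omega+\omega^2y_\eta ,
\]
and the two criteria
\begin{align*}
U_\eta&=|Y-\hat\mu_\eta|^2+\sum_x2T_{xx}\big(Y_x-\Psi(s(x))\big)^2+2\pi_\eta,\\
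U'_\eta&=|Y-\hat\mu_\eta|^2+\sum_x(2T-T^2)_{xx}\big(Y_x-\Psi(s(x))\big)^2+2\pi_\eta .
\end{align*}
Both tend to infinity with $m$, so they attain their minima. Let $\hat\mu_2=\hat\mu_{\hat\eta}$ for a minimiser $\hat\eta$ of $U_\eta$, and let $U_*=\min_\eta U'_\eta$.

\emph{Step 2: concentration.} Put $g=(I-T)(\mu_0-o_\eta)$, $\nu=\mu_0-\Psi(s)$ and
\[
B_\eta=|g|^2+2\sum_xT_{xx}\nu_x^2,\qquad v_\eta=\sum_x(T^2)_{xx}w_x\le\sigma^2\tr T^2 .
\]
Then $Y-\hat\mu_\eta=g+(I-T)\xi$ and $\hat\mu_\eta-\mu_0=T\xi-g$. Since $0\le T\le I$, expanding the squares shows that
\begin{itemize}
\item $U_\eta-2\pi_\eta-|\xi|^2$ has mean $B_\eta+v_\eta$;
\item $U'_\eta-2\pi_\eta-|\xi|^2$ has mean $|g|^2+\sum_x(2T-T^2)_{xx}\nu_x^2\in[B_\eta/2,B_\eta]$;
\item $|\hat\mu_\eta-\mu_0|^2$ has mean $|g|^2+v_\eta\le B_\eta+v_\eta$.
\end{itemize}
Each of these variables equals a constant plus $\qv{a,\xi}+\xi^TM\xi$, where $|a|^2\lesssim B_\eta$ and the symmetric matrix $M$ satisfies $\|M\|\lesssim1$ and $\tr M^2\lesssim\tr T^2$.

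The $\xi_x$ are independent, centred and uniformly sub-Gaussian. By the inequalities of Hoeffding and Hanson--Wright \citep{RV}, such a variable differs from its mean by at most a multiple of
\[
\big((|a|^2+\tr M^2)y\big)^{1/2}+\|M\|y
\]
with probability at least $1-4e^{-y}$. For $y=y_\eta$ and large $n$ this deviation is at most $B_\eta/\omega+\pi_\eta$. Let $\Omega$ be the event that these three deviation bounds hold for all $\eta$. Then $P_0(\Omega^c)\le12n^{-4\omega}\le n^{-4}$.

On $\Omega$ we have, for every $\eta$,
\begin{gather*}
0\le U'_\eta-|\xi|^2\le2B_\eta+3\pi_\eta,\\
\frac{\omega-1}{\omega+1}|\hat\mu_\eta-\mu_0|^2\le U_\eta-|\xi|^2\le(1+1/\omega)B_\eta+v_\eta+3\pi_\eta .
\end{gather*}
In particular $U_*\ge|\xi|^2$. It remains to find, under the geometry condition, two labels with $\pi_\eta=o(k_n)$: one with $B_\eta=o(k_n)$, and one with $B_\eta+v_\eta\le nR_n+o(k_n)$.

\emph{Step 3: two good labels.} Let $J=\lceil\omega^{1/2}k_n\rceil$ and write $f_0=s+z+z'$ as in Lemma \ref{lem: pilot} ahead. Consider any label with this $s$ and with cut-offs at most $J$. Then $\tr T^2\le\tr T\le J$, so $\pi_\eta=o(k_n)$. Since $|\nu_x|\le b(|z_x|+|z'_x|)$,
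\[
\sum_xT_{xx}\nu_x^2\lesssim|z|_\infty^2J+|z'|^2=o(k_n).
\]
Since $\Psi'$ is bounded and Lipschitz,
\[
|\mu_0-o_\eta-Wf_0|=|\Psi(f_0)-\Psi(s)-W(z+z')|\lesssim|z'|+|z|_\infty|z|=o(\sqrt{k_n}).
\]
Hence $|g|\le|(I-T)Wf_0|+o(\sqrt{k_n})$.

The matrices $W$ and $L$ need not commute. However, the spaces $WV_j$ are nested, and $|(I-Q_j)Wf_0|\le|W(f_0-P_jf_0)|\le b|f_0-P_jf_0|$. With $l'_j=\#\{i:j_i>j\}/\omega$ it follows that
\begin{align*}
|(I-T)Wf_0|^2&=\frac1{\omega^2}\sum_{i,i'}|(I-Q_{j_i\vee j_{i'}})Wf_0|^2\\
&\le\frac{b^2}{\omega^2}\sum_{i,i'}|(I-P_{j_i\vee j_{i'}})f_0|^2=b^2\sum_j(1-l'_j)^2\qv{f_0,u_j}^2 .
\end{align*}
Likewise $\tr T^2=\omega^{-2}\sum_{i,i'}(j_i\wedge j_{i'})=\sum_j(l'_j)^2$.

For the first label take all cut-offs equal to $J$. Then $B_\eta=o(k_n)$ by \eqref{eq: tail}. For the second choose the cut-offs so that $l'_j=\lceil\omega l_j\rceil/\omega$. This is possible because the $l_j$ are nonincreasing and $N\le J$ for large $n$. Then $l_j\le l'_j\le1$ and $\sum(l'_j)^2\le\sum l_j^2+3N/\omega$. By \eqref{eq: linear} and \eqref{eq: orders} we get $B_\eta+v_\eta\le nR_n+o(k_n)$.
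\end{proof}

\begin{lem}\label{lem: pilot}
Suppose the geometry condition holds, and let $J=\lceil\omega^{1/2}k_n\rceil$. For large $n$, every $f_0\in H^\beta(C)$ can be written as $s+z+z'$, where $s$ is a combination of $O(k_n/\omega^4)$ dictionary elements with integer coefficients in $[-n,n]$, and
\[
|z|_\infty^2(|z|^2+J)=o(k_n),\qquad|z'|^2=o(k_n).
\]
\end{lem}

\begin{proof}
Take $z'=f_0-P_Jf_0$, so that $|z'|^2\lesssim k_n\omega^{-\gamma}$ by \eqref{eq: tail}. We construct $s\in V_J$ greedily, writing $z=P_Jf_0-s$ throughout. Start from the first $\lceil k_n/\omega^4\rceil$ terms of the expansion of $f_0$ in the $u_j$, with the coefficients rounded to integers. These are at most $C\sqrt n+1\le n$ in absolute value. By \eqref{eq: tail}, initially $|z|^2\lesssim k_n\omega^{8\gamma}$.

Let $h=\max_x(P_J)_{xx}$. By Lemma \ref{lem: lev} and the geometry condition, $1/n\le h\le n^{-c}$ for some $c>0$. Put $q=\lceil h^{-3/4}\rceil\le n$. As long as some vertex $x$ has $|z_x|>qh$, add to $s$ the $x$th column of $P_J$ multiplied by $q\operatorname{sign}(z_x)$. Since $z\in V_J$, this lowers $|z|^2$ by
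\[
2q|z_x|-q^2(P_J)_{xx}\ge q^2h\ge h^{-1/2}.
\]
So the process stops after $O(k_n\omega^{8\gamma}h^{1/2})=o(k_n/\omega^4)$ steps. At that point $|z|_\infty\le qh\le2n^{-c/4}$, and still $|z|^2\lesssim k_n\omega^{8\gamma}$.
\end{proof}

\subsubsection{Proof of the lower bounds}\label{sec: lower}

We use the van Trees inequality, following the approach of \citet{BL} to Pinsker's theorem. Let $H\subset H^\beta(C)$ be a set on which $|f|\le\varrho$. Projecting an estimator onto the ball of radius $b\varrho$ around $\Psi(0)$ does not increase its loss on $H$. After the projection its squared error at any $f$ is at most $b^2(\varrho+|f|)^2$. So for a random function $f$ and a number $\delta$ as in Lemma \ref{lem: trees} ahead,
\begin{equation}\label{eq: bayes}
n\MM_n\ge(1-\delta)\sum_j\frac{\sigma^2b^2\tau_j^2}{\sigma^2+b^2\tau_j^2}-b^2E(\varrho+|f|)^21\{f\notin H\}.
\end{equation}

\emph{Proof of (ii).} Let $k\le n$ be the largest integer with $ka_{k-1}^2\le nC^2$. We have $k\ge1$ because $a_0=1$. Every $f_0\in H^\beta(C)$ satisfies $|f_0-P_kf_0|^2\le k+1$, so $\Gamma(f_0)\le3k$.

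The set $H=\{f\in V_k:|f|^2\le k\}$ lies in $H^\beta(C)$. Take $\tau_j=\tau$ for $j<k$, so that $\Var f(x)\le\tau^2$. The expectation in \eqref{eq: bayes} is at most $4E|f|^4/k\le12\tau^4k$. With $\delta=1/2$ and $\tau$ a small constant depending only on the model, \eqref{eq: bayes} gives $n\MM_n\gtrsim k$.

\emph{Proof of the lower bound in (iii).} Fix $\delta\in(0,1)$. Take $H=H^\beta(C)$, $\varrho=C\sqrt n$ and
\[
\tau_j^2=\frac{\sigma^2}{b^2}\min\Big((1-\delta)\frac{l_j}{1-l_j},\ \log n\Big),\qquad j<N .
\]
By Lemma \ref{lem: lev} and \eqref{eq: orders}, $\max_x\Var f(x)\lesssim(k_n/n)^{1/r}\log n\to0$. So \eqref{eq: bayes} applies for large $n$, and its first term is at least $(1-\delta)^2nR_n$.

By \eqref{eq: pinsker} we have $\sum a_j^2\tau_j^2\le(1-\delta)nC^2$, and by \eqref{eq: orders} we have $\max a_j^2\tau_j^2\lesssim\vartheta^{-2}\lesssim n/k_n$. Bernstein's inequality for weighted sums of chi-squared variables gives $P(f\notin H)\le e^{-ck_n}$, with $c>0$ independent of $n$. By the Cauchy--Schwarz inequality the last term in \eqref{eq: bayes} tends to $0$. As $\delta$ was arbitrary, $\MM_n\ge(1-o(1))R_n$. Together with the upper bound this proves (iii).

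\begin{lem}\label{lem: trees}
For every $\delta\in(0,1)$ there is a $v>0$, depending only on $\delta$, with the following property. Let $f=\sum_{j<k}\theta_ju_j$ with independent $\theta_j\sim N(0,\tau_j^2)$, $\tau_j>0$, and suppose that $\max_x\Var f(x)\le v$. If the data are generated from $f$, then every bounded estimator $\hat\mu$ satisfies
\[
E|\hat\mu-\Psi(f)|^2\ge(1-\delta)\sum_{j<k}\frac{\sigma^2b^2\tau_j^2}{\sigma^2+b^2\tau_j^2}.
\]
\end{lem}

\begin{proof}
Let $S_j$ be the derivative with respect to $\theta_j$ of the logarithm of the joint density of $(\theta,Y)$. In both models the Fisher information of one observation is at most $b^2/\sigma^2$, so $ES_j^2\le b^2/\sigma^2+\tau_j^{-2}$. Integration by parts gives
\[
E\qv{\hat\mu-\Psi(f),u_j}S_j=\sum_xu_j(x)^2E\Psi'(f(x))\ge b\sqrt{1-\delta}
\]
if $v$ is small enough. Apply the Cauchy--Schwarz inequality and sum over $j$.
\end{proof}

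\subsection{Proof of Theorem \ref{thm: block}}

We first note that
\[
K_0=\sum_\alpha e^{-c(\alpha)/2}=\sum_{I\ge0}\prod_{i=0}^I\big(e^{2^{i-1}}-1\big)^{-1}<\infty .
\]
So the prior is well defined, $P(c(\alpha)>y)\lesssim e^{-y/2}$, and at most $K_0e^{y/2}$ sequences have $c(\alpha)\le y$. Given $\alpha$, the function $f$ involves at most $c(\alpha)$ of the variables $Z_j$.

\subsubsection{Proof of \eqref{eq: mass}}

Choose $I$ with $2^I\le k_n<2^{I+1}$, and let $\alpha_i=1+\lceil(\gamma+1/2)(I-i)\rceil$ for $i\le I$. Then $c(\alpha)\lesssim k_n$. With $\theta_j=\qv{f_0,u_j}$, inequality \eqref{eq: tail} gives
\[
\sum_{j\in\mathcal I_i}\theta_j^2\lesssim2^i4^{\alpha_i}\quad(i\le I),\qquad\sum_{i>I}\sum_{j\in\mathcal I_i}\theta_j^2\lesssim k_n .
\]
For $j\in\mathcal I_i$,
\[
P(|2^{\alpha_i}Z_j-\theta_j|\le1)\ge\sqrt{2/\pi}\,2^{-\alpha_i}\exp\big(-4^{-\alpha_i}(\theta_j^2+1)\big).
\]
The prior therefore gives probability at least $e^{-O(k_n)}$ to the event that this $\alpha$ is drawn and all these inequalities hold. On that event $|f-f_0|^2\lesssim k_n$. Since $k_n/n=n^{-2\beta/(2\beta+r)}$, this proves \eqref{eq: mass}.

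\subsubsection{Proof of \eqref{eq: sieve}}

Put $y=n\eps^2/4$. Let $B$ be the union, over all $\alpha$ with $c(\alpha)\le y$, of the ellipsoids obtained by restricting \eqref{eq: block} to $\sum Z_j^2\le4y$. A chi-squared variable with at most $y$ degrees of freedom exceeds $4y$ with probability at most $2^{y/2}e^{-y}\le e^{-y/2}$. Hence $P(f\notin B)\lesssim e^{-y/2}$, which gives the first bound for large $y$.

A ball of radius $\eps$ for $\|\cdot\|_n$ has Euclidean radius $2\sqrt y$, and the semi-axes of each ellipsoid are $2^{\alpha_i}$ times this radius. By a comparison of volumes, the ellipsoid is covered by $\prod_i(3\cdot2^{\alpha_i})^{2^i}\le e^{2c(\alpha)}$ such balls. So $\log N(\eps,B,\|\cdot\|_n)\le\log K_0+5y/2\le4y$ for large $y$.

\section{Rates and constants for estimation on graphs}\label{sec: stat}

\subsection{Posterior contraction}

We say that a posterior contracts at the rate $\eps_n$ if, for every sequence $M_n\to\infty$,
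\[
E_0\Pi\big(\|\Psi(f)-\Psi(f_0)\|_n\ge M_n\eps_n\mid Y\big)\to0 .
\]
When the prior \eqref{eq: block} is used in regression with unknown $\sigma$, we give $\sigma$ an independent prior with a positive continuous density on its range.

We use the following standard implication; see \citet{GvdV}, \citet[Section 3]{vdVvZ} and \citet[Section 5]{KvZ17}. Let $\eps_n\to0$ with $n\eps_n^2/\log n\to\infty$, and suppose that \eqref{eq: mass} holds. Suppose also that for every $K_2$ there are a constant $M$ and sets $B_n$ with
\[
P(f\notin B_n)\le e^{-K_2n\eps_n^2},\qquad\log N(M\eps_n,B_n,\|\cdot\|_n)\le M^2n\eps_n^2 .
\]
Then the posterior contracts at the rate $\eps_n$ in both models.

\begin{thm}[Regression and classification]
Suppose the geometry condition holds with parameter $r\ge1$, and let $f_0\in H^\beta(C)$ for any $\beta,C>0$. In both models, the posteriors of $\Pi^*$ and of the Gaussian mixture \eqref{eq: block} contract at the rate $n^{-\beta/(2\beta+r)}$. Moreover $\MM_n\asymp n^{-2\beta/(2\beta+r)}$.
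\end{thm}

\begin{proof}
By \eqref{eq: tail} we have $\Gamma(f_0)\lesssim k_n$. The claim for $\Pi^*$ thus follows from Theorem \ref{thm: main}(i) and Markov's inequality. For the mixture use \eqref{eq: mass}, and \eqref{eq: sieve} with $\eps=M\eps_n$. The last claim follows from Theorem \ref{thm: main}(iii) and \eqref{eq: orders}.
\end{proof}

In particular, the classification lower bound of \citet{KvZ18} holds without their conditions on $\beta$ and on the eigenfunctions.

\subsection{The value of the constant}

The geometry condition fixes only the order of the eigenvalues, so in general $R_n$ has to be computed from the spectrum. Suppose in addition that $\lambda_j/(j/n)^{2/r}\to c$ whenever $j\to\infty$ and $j/n\to0$. This holds for grids and tori; for the path graph $r=1$ and $c=\pi^2$. Replacing the sums that define $\vartheta$ and $R_n$ by integrals, we obtain
\[
\MM_n=(1+o(1))\Big(\frac{(2\gamma+1)b^2C^2}{c^\beta}\Big)^{\frac1{2\gamma+1}}\Big(\frac{\gamma\sigma^2}{(\gamma+1)n}\Big)^{\frac{2\gamma}{2\gamma+1}},\qquad\gamma=\frac\beta r .
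\]
In classification $b^2=1/16$ and $\sigma^2=1/4$. The formula holds for every $\beta>0$, including the range $\beta\le r/2$.

\section{Concluding remarks}\label{sec: conc}

One prior gives the minimax rate on every connected graph and the minimax constant under the geometry condition. Example \ref{ex: pendant} shows that Pinsker's formula does not extend to classification on all graphs.

The main limitation is that $\Pi^*$ is known only as the maximiser of the functional in Lemma \ref{lem: wald}. We have no efficient way to compute it or the estimators behind it. We do not know whether an explicit hierarchical Gaussian prior attains the exact constant in classification for all $\beta>0$.

Two parts of the proof apply more widely. Lemma \ref{lem: first} uses only that the $V_k$ are nested spaces of dimension $k$. For logistic regression with any fixed design of rank $d$, it therefore gives an estimator with $E_0\|\hat\mu-\mu_0\|_n^2\lesssim d/n$, with no bound on the coefficients. Lemmas \ref{lem: second}--\ref{lem: trees} use only that $\Psi(0)=1/2$, that $\Psi'$ is positive and Lipschitz, and that $\Psi'$ and the Fisher information are largest at $0$. The relation $\MM_n=(1+o(1))R_n$ thus extends to other links with these properties, such as the probit link.

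Finally, we have assumed that every vertex is observed. Optimal rates and constants for partially labelled graphs are not covered by these arguments.

\end{document}
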